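\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\result}[2]{\begin{equation}\label{#1}\parbox{0.86\textwidth}{\itshape #2}\end{equation}}

\begin{document}
\title{Is incompatibility an obstacle to Bell-type models?\\
On locality and maximally incompatible measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Bell-type model provides a joint distribution for measurements that quantum
mechanics may not allow to be performed jointly. A few weakly incompatible
families of measurements are nevertheless known to have such a model for every
entangled state and all measurements of a distant observer. We show that this
can happen for every amount and every pattern of incompatibility. We first prove
a locality criterion valid for any fixed number of observers. We then give two
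models. The first encrypts the outcomes of a given family, which leaves its
incompatibility unchanged and removes all Bell violations. For every $m\ge2$ it
yields $m$ Bell-local measurements whose generalized robustness is arbitrarily
close to the extreme value $1/m$ in finite dimension, and equal to it in
infinite dimension. The second model determines exactly which pairs of a
two-outcome and a three-outcome measurement are Bell-local. They include
incompatible qubit pairs, so two binary measurements form the only scenario in
which incompatibility guarantees a Bell violation.
\end{abstract}

\section{Introduction}

Correlations obey all Bell inequalities exactly when they are the marginals of
one joint distribution \cite{bell,fine}. Quantum mechanics, for its part, has no
joint measurement for incompatible observables. Matzkin \cite{matzkin} argued
that this mismatch, rather than locality, is what defeats Bell-type models, and
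that locality and non-commutativity can be maintained together. His two models
reproduce the singlet correlations, but they give up Bell's factorization
condition. We ask here how much incompatibility can be kept when factorization is
imposed, for all states and against all measurements of a distant observer.
Measurements that meet this requirement are called \emph{Bell-local}.

For projective measurements \cite{landau}, and for two binary measurements
\cite{wolf}, no incompatibility can be kept. For other generalized measurements
(POVMs) some can, as shown by Hirsch, Quintino and Brunner \cite{hirsch} and by
Bene and V\'ertesi \cite{bene}, following Ref.~\cite{quintino}. Steffinlongo and
Renner \cite{sr} recently proved that the three Pauli measurements, incompatible
above visibility $1/\sqrt3$, are Bell-local up to visibility $1/\sqrt2$. These
examples share three limitations. They are close to being compatible. They
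concern two observers, and any incompatible qubit family becomes nonlocal when
enough observers use it \cite{pgq}. They also contain at least three
measurements: the case of two was left open in Refs.~\cite{hirsch,bene}, and we
know of no later solution.

In the first part of this note we show that noisy measurements whose statistics
depend weakly enough on the state always have a Bell-type model. In the second
part we construct two models. Model 1 gives the main results, (\ref{main}),
(\ref{all}) and (\ref{max}): Bell-locality places no restriction on the noise
thresholds of incompatibility, and is consistent with maximal incompatibility. Its
finite-dimensional version holds for any prescribed number of observers. Model 2
solves the smallest open scenario exactly, in (\ref{pair}) and (\ref{trine}).

\section{Bell-type models and joint measurements}

\subsection{Two kinds of joint distribution}

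A \emph{family} $M$ consists of $m\ge2$ POVMs with effects $M_{a|x}\ge0$,
$\sum_aM_{a|x}=I$, where $x=1,\dots,m$. We call it \emph{finite} if the dimension
and the outcome sets are finite. It is \emph{compatible} if there is a parent POVM
$G_{a_1\dots a_m}$ whose $x$th marginal is $M_{\cdot|x}$ for every $x$.

Let $N$ observers each use the family $M$. A further observer, Bob, holds an
arbitrary system and uses arbitrary POVMs $B_{c|y}$. He may have infinitely many
settings $y$, each with any finite number of outcomes $c$. A shared state $\rho$
gives the probabilities
\begin{equation}\label{born}
p(a_1\dots a_N,c|x_1\dots x_N,y)=
\tr\big[\rho\,M_{a_1|x_1}\otimes\dots\otimes M_{a_N|x_N}\otimes B_{c|y}\big].
\end{equation}
A Bell-type model is a representation of these probabilities in the form
\begin{equation}\label{lhv}
\sum_\lambda q(\lambda)\,p_B(c|y,\lambda)\prod_{n=1}^Np_n(a_n|x_n,\lambda).
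\end{equation}
We call $M$ \emph{$N$-local} if such a model exists for every $\rho$ and every
choice of Bob's measurements. Bell-local means $1$-local. A second unrestricted
observer cannot be allowed, since he and Bob could violate an inequality on their
own.

For a finite family let $\Lambda$ be the set of tables $\lambda=(a_{nx})$ that list
an outcome for each observer $n\le N$ and each setting $x$. A model exists if and
only if there are numbers $q_y(\lambda,c)\ge0$ such that
\begin{equation}\label{fine}
\sum_{\lambda:\ a_{nx_n}=a_n\ \forall n}q_y(\lambda,c)=p(a_1\dots a_N,c|x_1\dots x_N,y),
\qquad \sum_cq_y(\lambda,c)\ \text{is independent of }y.
\end{equation}
Indeed, given a model, one draws all entries of the table from the response
functions. Conversely, given (\ref{fine}), one takes
$q(\lambda)=\sum_cq_y(\lambda,c)$, lets the $N$ observers read their outcomes from
the table, and sets $p_B(c|y,\lambda)=q_y(\lambda,c)/q(\lambda)$. This is Fine's
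argument \cite{fine}, in the one-sided form developed for $N=1$ in Ref.~\cite{sr}.

For a given $y$, Bob's outcome $c$ has probability $\pi_c$ and leaves the other
observers in a state $\sigma_c$; outcomes with $\pi_c=0$ are discarded. The average
$\sum_c\pi_c\sigma_c=\rho_A$ does not depend on $y$. A parent POVM gives a solution
of (\ref{fine}) that is linear in $\sigma_c$. A Bell-type model need not be linear
in $\sigma_c$, and both of our constructions use this freedom.

\subsection{Quantifying incompatibility}

We describe the incompatibility of $M$ by the region
\begin{equation}
\C(M)=\big\{t\in[0,1]^m:\ J_{a|x}\ge t_xM_{a|x}\text{ for all }a,x,
\text{ for some compatible family }J\big\}.
\end{equation}
Thus $t\in\C(M)$ if the measurements become compatible when the $x$th is mixed,
with weight $1-t_x$, with a suitable noise POVM. A subfamily is compatible exactly
when its indicator vector lies in $\C(M)$. The largest $\tau$ with
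$(\tau,\dots,\tau)\in\C(M)$ is the generalized robustness \cite{dfk}; smaller
values mean stronger incompatibility. For finite $M$ the region is closed, because
the parent POVMs form a compact set.

One can always perform measurement $x$ with probability $t_x$ and invent the other
outcomes. Hence
\begin{equation}
\C(M)\supseteq\Delta=\Big\{t\in[0,1]^m:\ \sum_xt_x\le1\Big\},
\end{equation}
and $\tau\ge1/m$. We call $M$ \emph{maximally incompatible} if $\C(M)=\Delta$. This
implies maximal incompatibility in the sense of Ref.~\cite{hstz}, where only
trivial noise is allowed. For comparison, the Bell-local Pauli triple of
Ref.~\cite{sr} has $\tau\ge(1+1/\sqrt3)/(1+1/\sqrt2)>0.92$, as one sees by taking
for $J$ the triple of visibility $1/\sqrt3$.

We need three elementary properties.

(i) Call a transformation $T$ of families \emph{admissible} if it acts linearly on
each list $(M_{a|x})_a$ separately, preserves positivity and normalization, and
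sends compatible families to compatible families. Applying $T$ to the positive
lists $(J_{a|x}-t_xM_{a|x})_a$ gives $\C(M)\subseteq\C(TM)$. Classical processing of
the outcomes is admissible, and so is compression to a subspace. In particular,
splitting an effect into equal parts does not change $\C$, since merging the parts
undoes it.

(ii) Let $M$ be finite, with $k_x$ outcomes for setting $x$, and put
$M^\gamma_{a|x}=(1-\gamma)M_{a|x}+\gamma I/k_x$ for $0<\gamma<1$. By (i) and the
inequality $M^\gamma_{a|x}\ge(1-\gamma)M_{a|x}$,
\begin{equation}\label{noise}
\C(M)\subseteq\C(M^\gamma)\subseteq(1-\gamma)^{-1}\C(M).
\end{equation}

(iii) The direct sum of finite families $M^{(1)},M^{(2)},\dots$ has outcomes
$(j,a)$, with effect $M^{(j)}_{a|x}$ on the $j$th block and zero elsewhere. It
satisfies
\begin{equation}\label{sum}
\C\Big(\bigoplus_jM^{(j)}\Big)=\bigcap_j\C(M^{(j)}).
\end{equation}
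One inclusion follows from (i), by compressing to a block and merging the outcomes
of the other blocks into one of its own. For the other, take the direct sum of the
families $J^{(j)}$. If each $M^{(j)}$ is Bell-local, so is the sum: include $j$ in
the hidden variable and use a model for the state projected on block $j$.

\subsection{Ruling out Bell violations}

Consider a finite family whose measurements have a common outcome set $A$. Put
$D_{a|x}=|A|\,M_{a|x}$, so that the uniform average of $D_{a|x}$ over $a$ is $I$.
Assume that for all $a,x$ and all states $\sigma$
\begin{equation}\label{hyp}
\gamma I\le D_{a|x}\le KI,\qquad
\frac1{|A|}\sum_{a\in A}\big|\tr(\sigma D_{a|x})-1\big|\le\delta,
\end{equation}
where $0<\gamma\le1\le K$. We will solve (\ref{fine}) when $\delta$ is small. We
start from a signed solution, remove its negative part, and repair the two
conditions in (\ref{fine}) one after the other. Signed solutions are a standard
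device \cite{ab}, and two-sided bounds on densities have been used to extend
classical marginals \cite{gkz}. Here the estimates must also be uniform in $|A|$
and in Bob's measurements.

Write $g=\gamma^N$ and $\beta=(mK)^N$. For a choice of settings
$\mathbf x=(x_1,\dots,x_N)$, let $\E_{\mathbf x}$ average a function on $\Lambda$
uniformly over all entries except $a_{1x_1},\dots,a_{Nx_N}$. Fix $y$, and let a bar
denote the average over $c$ with weights $\pi_c$. Define
\begin{equation}
\Gamma_n=\sum_{x=1}^mD_{a_{nx}|x}-(m-1)I,\qquad
L_c=\tr\Big[\sigma_c\bigotimes_n\Gamma_n\Big],\qquad
f_{\mathbf x,c}=\tr\Big[\sigma_c\bigotimes_nD_{a_{nx_n}|x_n}\Big].
\end{equation}
Both $L_c$ and $f_{\mathbf x,c}$ are real functions on $\Lambda$. Since
$\|\Gamma_n\|\le mK$, we have
\begin{equation}
\E_{\mathbf x}L_c=f_{\mathbf x,c}\ge g,\qquad |L_c|\le\beta .
\end{equation}
The function $\bar L$ depends only on $\rho_A$, and so not on $y$.

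\emph{The negative part is small.} Replace the factors $\Gamma_n$ by
$D_{a_{nx_n}|x_n}$ one at a time. This writes $L_c-f_{\mathbf x,c}$ as a sum of
$N(m-1)$ terms $\tr[\xi(D_{a_{nx}|x}-I)]$ with $x\ne x_n$. Here $\xi$ is the partial
trace of $\sigma_c$ against the factors of the other $N-1$ observers. It is
Hermitian, does not depend on $a_{nx}$, and has trace norm at most $(mK)^{N-1}$.
Apply (\ref{hyp}) to each eigenvector of $\xi$ and average over $a_{nx}$ first. This
gives
\begin{equation}
\E_{\mathbf x}|L_c-f_{\mathbf x,c}|\le N(m-1)(mK)^{N-1}\delta\le N\beta\delta .
\end{equation}
Let $r_c=\max(g-L_c,0)$. Since $f_{\mathbf x,c}\ge g$, we have
$r_c\le|L_c-f_{\mathbf x,c}|$ for \emph{every} $\mathbf x$. Hence, pointwise,
\begin{equation}\label{small}
\E_{\mathbf x}r_c\le N\beta\delta,\qquad \E_{\mathbf x}\bar r\le N\beta\delta .
\end{equation}

\emph{Removing the dependence on $y$.} The function $L_c+r_c$ takes values in
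$[g,\beta]$, but its average over $c$ may depend on $y$. We therefore set
\begin{equation}
Q=\max(\bar L,g),\qquad \theta=\frac{Q}{\bar L+\bar r},\qquad h_c=\theta\,(L_c+r_c).
\end{equation}
Then $\bar h=Q$ is independent of $y$. From $g\le Q\le\bar L+\bar r\le\beta$ and
$Q\ge\bar L$ we get $g/\beta\le\theta\le1$ and $1-\theta\le\bar r/g$. Thus
$h_c-L_c=r_c-(1-\theta)(L_c+r_c)$ lies between $-\beta\bar r/g$ and $r_c$. With
(\ref{small}) we obtain
\begin{equation}\label{hbound}
h_c\ge g^2/\beta,\qquad |\E_{\mathbf x}(h_c-L_c)|\le N\beta^2\delta/g .
\end{equation}

\emph{Restoring the marginals.} On functions of one row $(a_{n1},\dots,a_{nm})$ of
the table, let $P_x$ average over all entries but the $x$th, and let $P_0$ average
over all entries. Then $\E_{\mathbf x}=P_{x_1}\otimes\dots\otimes P_{x_N}$. Define
\begin{equation}
\Pi=\Big(\sum_{x=1}^mP_x-(m-1)P_0\Big)^{\otimes N}.
\end{equation}
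The relations $P_x^2=P_x$ and $P_xP_{x'}=P_0$ for $x\ne x'$ give
$\E_{\mathbf x}\Pi=\E_{\mathbf x}$. Moreover $\Pi$ is a signed sum of $(2m-1)^N$
tensor products of $P$'s, and each of these is some $\E_{\mathbf x}$, possibly
followed by further averaging. So for any function $u$ on $\Lambda$
\begin{equation}\label{pibound}
\|\Pi u\|_\infty\le(2m)^N\max_{\mathbf x}\|\E_{\mathbf x}u\|_\infty .
\end{equation}
Now put $H_c=h_c-\Pi(h_c-L_c)$. Then $\E_{\mathbf x}H_c=f_{\mathbf x,c}$ for all
$\mathbf x$, and $\bar H=Q-\Pi(Q-\bar L)$ is independent of $y$. Hence
$q_y(\lambda,c)=\pi_cH_c(\lambda)/|\Lambda|$ satisfies both conditions in
(\ref{fine}). By (\ref{hbound}) and (\ref{pibound}),
\begin{equation}
H_c\ge\frac{g^2}{\beta}-\frac{(2m)^NN\beta^2\delta}{g},
\end{equation}
which is nonnegative when $\delta\le g^3/(N(2m)^N\beta^3)$. We have proved:
\result{crit}{A finite family that satisfies (\ref{hyp}) with
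$\displaystyle\delta\le\frac1N\Big(\frac{\gamma^3}{2m^4K^3}\Big)^{N}$ is $N$-local.}
The threshold involves neither the dimension nor the number of outcomes. This is
what allows strongly incompatible families to meet it.

\section{Locality without joint measurements}

A measurement that reveals little about a system can still be strongly correlated
with a second system, provided the second measurement is chosen after the first
outcome is known. Such correlations are enough to carry incompatibility, but a Bell
test cannot use them, because Bob must choose without that knowledge. Our first
model rests on this difference. The second shows that large systems are not needed
to obtain an incompatible Bell-local pair.

\subsection{Model 1: Encrypted outcomes and maximal incompatibility}

Let $M$ be a finite family with invertible effects. By splitting effects we may
assume, without changing $\C(M)$, that all outcome sets are $\mathbb Z_k$ with $k$ an
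odd prime. Choose $\gamma>0$ such that $M_{b|x}\ge\gamma I/k$ for all $b,x$.

We add $m$ \emph{key registers}, one for each setting, each of dimension $d=k^\nu$.
Let $\omega=e^{2\pi\mathrm i/k}$, and let $U|b\rangle=|b+1\rangle$ and
$V|b\rangle=\omega^b|b\rangle$ on $\mathbb C^k$. A register carries the $d^2$ Weyl
operators
\begin{equation}
W_i=U^{u_1}V^{v_1}\otimes\dots\otimes U^{u_\nu}V^{v_\nu},\qquad
i=(u,v)\in\mathbb Z_k^{2\nu}.
\end{equation}
They satisfy $W_i^k=I$ and $\tr W_i^\dagger W_{i'}=d\,\delta_{ii'}$, and $W_i^l$ equals
$W_{li}$ up to a phase. Let $P^{x,i}_\kappa$ be the (possibly zero) projector on the
eigenvalue $\omega^\kappa$ of $W_i$, acting on register $x$.

The new measurement $x$ proceeds as follows. Draw $i$ uniformly. Measure $W_i$ on
register $x$ to obtain a key $\kappa$, and measure $M_{\cdot|x}$ on the original system
to obtain $b$. Report only $i$ and $s=b+\kappa$. Its effects are
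\begin{equation}\label{enc}
\widetilde M_{(i,s)|x}=\frac1{d^2}\sum_{\kappa\in\mathbb Z_k}M_{s-\kappa|x}\otimes P^{x,i}_\kappa .
\end{equation}
Hiding data behind a random choice among complementary measurements is the idea of
information locking \cite{locking,fhs}.

\emph{The incompatibility is unchanged.} The transformation (\ref{enc}) is
admissible, since it turns a family with parent $G$ into one with parent
\begin{equation}
\widetilde G_{(i_1,s_1)\dots(i_m,s_m)}=\frac1{d^{2m}}\sum_{\kappa_1,\dots,\kappa_m}
G_{s_1-\kappa_1,\dots,s_m-\kappa_m}\otimes\prod_xP^{x,i_x}_{\kappa_x}.
\end{equation}
In the other direction, for any family $\widetilde J$ on the enlarged space define
\begin{equation}\label{dec}
J_{b|x}=\frac1{d^m}\sum_{i,s}\tr_{\rm keys}\big[\widetilde J_{(i,s)|x}\,P^{x,i}_{s-b}\big].
\end{equation}
This is linear and preserves positivity and normalization. If $\widetilde J$ has a
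parent $\widetilde G$, then $J$ has the parent
\begin{equation}
G_{b_1\dots b_m}=\frac1{d^m}\sum_{i_1,s_1,\dots,i_m,s_m}
\tr_{\rm keys}\Big[\widetilde G_{(i_1,s_1)\dots(i_m,s_m)}\prod_xP^{x,i_x}_{s_x-b_x}\Big].
\end{equation}
These operators are positive because the projectors act on different registers.
Their marginals are (\ref{dec}) because summing over $b_x$ replaces the $x$th
projector by the identity. So (\ref{dec}) is admissible too. When (\ref{enc}) is
inserted in (\ref{dec}), only $\kappa=s-b$ contributes, and
$\sum_s\tr_{\rm keys}P^{x,i}_{s-b}=d^m$ shows that the result is $M_{b|x}$. Property
(i), used in both directions, gives
\begin{equation}\label{same}
\C(\widetilde M)=\C(M).
\end{equation}

\emph{The Bell violations disappear.} The outcome set has $kd^2$ elements, so
$D_{(i,s)|x}=k\sum_\kappa M_{s-\kappa|x}\otimes P^{x,i}_\kappa$. This operator lies
between $\gamma I$ and $kI$. Fix $x$ and put $\widehat M_l=\sum_b\omega^{lb}M_{b|x}$.
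Then $\widehat M_0=I$, and $\|\widehat M_l\|\le1$ because a Naimark dilation exhibits
$\widehat M_l$ as the compression of a unitary. Fourier inversion gives
\begin{equation}
D_{(i,s)|x}-I=\sum_{l=1}^{k-1}\omega^{-ls}\,\widehat M_l\otimes W_i^l ,
\end{equation}
with $W_i$ acting on register $x$. Given a state $\sigma$ of the enlarged system, let
$\xi_l$ be the partial trace of $\sigma(\widehat M_l\otimes I)$ over everything except
that register. Its Hilbert--Schmidt and trace norms obey
$\|\xi_l\|_2\le\|\xi_l\|_1\le1$. For $l\neq0$ the operators $W_i^l/\sqrt d$ form an
orthonormal basis as $i$ varies, since $k$ is prime. Parseval's identity, first in
$s$ and then in $i$, yields
\begin{equation}
\frac1{kd^2}\sum_{i,s}\big|\tr(\sigma D_{(i,s)|x})-1\big|^2
=\frac1{d^2}\sum_{l=1}^{k-1}\sum_i|\tr(\xi_lW_i^l)|^2
=\frac1d\sum_{l=1}^{k-1}\|\xi_l\|_2^2\le\frac kd .
\end{equation}
By the Cauchy--Schwarz inequality, (\ref{hyp}) holds with $K=k$ and
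$\delta=\sqrt{k/d}$. Criterion (\ref{crit}) applies as soon as
\begin{equation}
d\ge kN^2\big(2m^4k^3/\gamma^3\big)^{2N},
\end{equation}
so registers of $O(N\log(mk/\gamma))$ qubits suffice. Together with (\ref{same}) this
proves our main statement:
\result{main}{For every finite family $M$ with invertible effects and every $N$,
there is a finite $N$-local family $\widetilde M$ with $\C(\widetilde M)=\C(M)$.}

\emph{Arbitrary patterns of incompatibility.} For a general finite $M$, apply
(\ref{main}) to $M^\gamma$. Since $\C(M)$ is closed, (\ref{noise}) shows that $M^\gamma$
and $M$ have the same compatible subfamilies when $\gamma$ is small. It also shows
that $\bigcap_j\C(M^{\gamma_j})=\C(M)$ whenever $\gamma_j\to0$. By (\ref{sum}), the
direct sum of the corresponding encrypted families has region $\C(M)$, and it is
Bell-local.

A \emph{compatibility structure} is a collection of subsets of $\{1,\dots,m\}$ that
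contains the singletons and is closed under taking subsets. Kunjwal, Heunen and
Fritz \cite{khf} proved that each one is the collection of compatible subfamilies of
some finite family. Therefore:
\result{all}{Every compatibility structure is realized by a finite $N$-local family,
for every $N$. The region $\C(M)$ of every finite family is also the region of a
Bell-local family with countably many outcomes on a separable Hilbert space.}
It was known that every structure containing an incompatible subset has a
realization that violates a Bell inequality \cite{yak}. By (\ref{all}), no structure
forces a violation.

\emph{Maximal incompatibility.} In prime dimension $k\ge m$ there are $m$ mutually
unbiased bases \cite{ivanovic}. Let $M_{b|x}$ be their rank-one projectors. We bound
$\C(M^\gamma)$ by the usual witness argument (cf.\ Ref.~\cite{dfk}). The operator
$\sum_xM_{b_x|x}$ has the same norm as the Gram matrix of the $m$ vectors involved,
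and the row sums bound this norm by $1+(m-1)/\sqrt k$. If $J$ has a parent $G$ and
$J_{b|x}\ge t_xM^\gamma_{b|x}$, then
\begin{equation}
k(1-\gamma)\sum_xt_x\le\sum_{x,b}\tr(J_{b|x}M_{b|x})
=\sum_{b_1,\dots,b_m}\tr\Big[G_{b_1\dots b_m}\sum_xM_{b_x|x}\Big]
\le k\Big(1+\frac{m-1}{\sqrt k}\Big).
\end{equation}
Given $\epsilon>0$, large $k$ and small $\gamma$ thus give
$\C(M^\gamma)\subseteq(1+\epsilon)\Delta$. We apply (\ref{main}) to this family, and
then take a direct sum along a sequence $\epsilon\to0$:
\result{max}{For all $m\ge2$, $N\ge1$ and $\epsilon>0$ there is a finite $N$-local
family of $m$ measurements with $\C\subseteq(1+\epsilon)\Delta$, and hence with
$\tau\le(1+\epsilon)/m$. On a separable Hilbert space there are $m$ measurements that
are maximally incompatible and Bell-local.}
Since $\C\supseteq\Delta$ for every family, the amount of incompatibility in
(\ref{max}) cannot be increased.

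\subsection{Model 2: A spin component and a trine}

We now take $N=1$ and two measurements in any finite dimension: a binary one, $E_s$
with $s=\pm$, and a ternary one, $F_j$ with $j=1,2,3$. Arrange the operators
\begin{equation}
A_{s,j}=E_s+F_j-I
\end{equation}
in a $2\times3$ array. We attach the effect $E_s$ to row $s$ and the effect $F_j$ to
column $j$. For a given state and given measurements of Bob, put
\begin{equation}
\ell_{s,j}=\sup_y\sum_c\pi_c\,[\tr\sigma_cA_{s,j}]^+,
\end{equation}
where $[\,\cdot\,]^+$ is the positive part of a number or of a Hermitian operator.

\emph{A fixed experiment.} Fix $y$ and write $e_c=\pi_c\tr\sigma_cE_+$ and
$p_{jc}=\pi_c\tr\sigma_cF_j$. A solution of (\ref{fine}) is determined by the numbers
$z_{jc}=q_y((+,j),c)$, which must satisfy
\begin{equation}
0\le z_{jc}\le p_{jc},\qquad\sum_jz_{jc}=e_c,\qquad\sum_cz_{jc}=w_j .
\end{equation}
Here the $w_j\ge0$ must not depend on $y$, and $\sum_jw_j=\tr\rho_AE_+$. This is a flow
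problem with supplies $e_c$, capacities $p_{jc}$ and demands $w_j$. By the max-flow
min-cut theorem \cite{ff}, it is solvable if and only if
\begin{equation}\label{cut}
\sum_{j\in S}w_j\le\sum_c\min\Big(e_c,\sum_{j\in S}p_{jc}\Big)
\qquad\text{for all }S\subseteq\{1,2,3\}.
\end{equation}
The empty and the full set impose nothing. For $S=\{j\}$ the condition reads
$w_j\le\tr\rho_AF_j-\sum_c[p_{jc}-e_c]^+$. For the complement of $\{j\}$ it reads
$w_j\ge\sum_c[e_c+p_{jc}-\pi_c]^+$. Imposing (\ref{cut}) for all $y$ therefore means
\begin{equation}
\ell_{+,j}\le w_j\le\tr\rho_AF_j-\ell_{-,j}.
\end{equation}
Such $w_j$ with the prescribed sum exist, and hence a Bell-type model exists, if and
only if
\begin{equation}\label{lines}
\sum_s\ell_{s,j}\le\tr\rho_AF_j\quad(j=1,2,3),\qquad
\sum_j\ell_{s,j}\le\tr\rho_AE_s\quad(s=\pm).
\end{equation}
The column conditions are of CHSH type. That other inequalities occur in this
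scenario was shown by Pironio \cite{pironio}.

\emph{All experiments.} Consider a row or a column, with entries $A_\alpha$ and
attached effect $T$. Call it \emph{covered} if there are operators $Y_\alpha$ with
\begin{equation}\label{cover}
Y_\alpha\ge0,\qquad Y_\alpha\ge A_\alpha,\qquad\sum_\alpha Y_\alpha\le T .
\end{equation}
In that case $[\tr\sigma_cA_\alpha]^+\le\tr\sigma_cY_\alpha$, so
$\ell_\alpha\le\tr\rho_AY_\alpha$. The corresponding condition in (\ref{lines}) then
holds in every experiment.

Suppose instead that it is not covered. The sums $\sum_\alpha Y_\alpha$ allowed by the
first two conditions in (\ref{cover}) form a closed convex set of positive operators.
This set is stable under adding positive operators and does not contain $T$. So there
is $\rho_A\ge0$ such that $\tr\rho_AT$ is strictly below the infimum of
$\sum_\alpha\tr\rho_AY_\alpha$. Adding a small multiple of $I$ and normalizing, we may
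take $\rho_A$ to be an invertible state. Let
$\hat A_\alpha=\rho_A^{1/2}A_\alpha\rho_A^{1/2}$. The choice
$Y_\alpha=\rho_A^{-1/2}[\hat A_\alpha]^+\rho_A^{-1/2}$ is allowed, and gives
\begin{equation}
\tr\rho_AT<\sum_\alpha\tr[\hat A_\alpha]^+ .
\end{equation}
Give Bob a purification of $\rho_A$. For any projector $P$ he has a binary measurement
with $\pi_1\sigma_1=\rho_A^{1/2}P\rho_A^{1/2}$. Taking for $P$ the projector on the
positive eigenspaces of $\hat A_\alpha$ gives $\ell_\alpha\ge\tr[\hat A_\alpha]^+$, so
(\ref{lines}) fails.

Finally, column $j$ is covered exactly when $E$ is compatible with the binary POVM
$(F_j,I-F_j)$. Indeed, by enlarging $Y_+$ we may assume $Y_++Y_-=F_j$. Then
$Y_s-A_{s,j}=E_{-s}-Y_{-s}$, and (\ref{cover}) says precisely that the four operators
$Y_s$ and $E_s-Y_s$ form a parent POVM. Hence:
\result{pair}{A binary POVM $E$ and a ternary POVM $F$ are Bell-local if and only if
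$E$ is compatible with each $(F_j,I-F_j)$ and both rows are covered in the sense of
(\ref{cover}).}

\emph{The qubit pair.} Let $X,Y,Z$ be the Pauli matrices and
$X_j=\cos(2\pi j/3)X+\sin(2\pi j/3)Y$. For $\eta,\mu\in[0,1]$ take
\begin{equation}\label{ex}
E_\pm=\tfrac12(I\pm\eta Z),\qquad F_j=\tfrac13(I+\mu X_j).
\end{equation}
If $R_j$ is any qubit POVM whose Bloch vectors lie in the $xy$ plane, then $E$ and $R$
are compatible if and only if
\begin{equation}\label{det}
\eta\le\sum_j\sqrt{\det R_j}.
\end{equation}
To see this, write a parent as $(R_j\pm T_j)/2$ with $\sum_jT_j=\eta Z$. Choose a basis
in which $R_j=\mathrm{diag}(u_0,u_1)$ and $Z$ exchanges the two basis vectors.
Positivity gives $|T_{j,01}|^2\le(u_0\pm T_{j,00})(u_1\pm T_{j,11})$. The product of
these two inequalities gives $|T_{j,01}|^2\le u_0u_1$, so
$\frac12\tr T_jZ\le\sqrt{\det R_j}$, and summing over $j$ gives (\ref{det}).
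Conversely, if (\ref{det}) holds, take $T_j=\eta_jZ$ with
$0\le\eta_j\le\sqrt{\det R_j}$ and $\sum_j\eta_j=\eta$.

By (\ref{det}), the pair (\ref{ex}) is compatible if and only if
$\eta\le\sqrt{1-\mu^2}$, and the columns are covered if and only if
\begin{equation}\label{thr}
3\eta\le\sqrt{1-\mu^2}+\sqrt{4-\mu^2}.
\end{equation}
The vectors $(\sqrt{1-\mu^2},\mu)$ and $(\sqrt{4-\mu^2},\mu)$ have lengths $1$ and $2$.
By the triangle inequality, (\ref{thr}) therefore implies $\eta^2+(2\mu/3)^2\le1$. The
operators
\begin{equation}
Y_{s,j}=\tfrac16\big(I+s\eta Z+\tfrac23\mu X_j\big),\qquad
Y_{s,j}-A_{s,j}=\tfrac13\big(I-s\eta Z-\tfrac23\mu X_j\big)
\end{equation}
are then positive, and $\sum_jY_{s,j}=E_s$. So the rows are covered as well, and
(\ref{pair}) gives:
\result{trine}{The pair (\ref{ex}) is compatible if and only if $\eta^2+\mu^2\le1$, and
Bell-local if and only if (\ref{thr}) holds. For the noiseless trine, $\mu=1$, it is
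incompatible for all $\eta>0$ and Bell-local up to $\eta=1/\sqrt3$.}

Splitting effects and adding trivial measurements affect neither incompatibility nor
Bell-locality. Thus (\ref{trine}) supplies an incompatible Bell-local family whenever
some measurement has three or more outcomes. The incompatible Bell-local binary
triples of Refs.~\cite{bene,sr} do so whenever $m\ge3$. On the other hand, two
incompatible binary measurements can always violate the CHSH inequality \cite{wolf}.
This completes the classification:
\result{class}{Fix $m\ge2$ and outcome numbers $k_1,\dots,k_m\ge2$. Bell-locality is
equivalent to compatibility for all finite families of this type if and only if $m=2$
and $k_1=k_2=2$.}

\section{Conclusion}

The joint distribution assumed by a Bell-type model is a much weaker object than the
joint measurement that quantum mechanics denies. Every compatibility structure, and
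every degree of incompatibility up to the maximum, occurs among measurements that
have a factorizable model for all states. Locality and incompatibility can thus be
maintained together, as proposed in Ref.~\cite{matzkin}, and in Bell's own sense of
locality. For the same reason, incompatibility alone does not explain why Bell-type
models fail. They do fail for sharp spin measurements on the singlet, and our models
make no claim about that experiment.

The family in (\ref{main}) depends on $N$, and the infinite-dimensional statements are
proved only for $N=1$. We have not decided whether a single incompatible family can be
$N$-local for all $N$. This is impossible for qubits, and an example in higher
dimension would imply the existence of bound entanglement with a negative partial
transpose \cite{pgq}. Such bound entanglement has now been reported \cite{faisal}, which
removes that obstacle but leaves the question open.

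\begin{thebibliography}{99}
\bibitem{bell} J. S. Bell, Physics \textbf{1}, 195 (1964).
\bibitem{fine} A. Fine, Phys. Rev. Lett. \textbf{48}, 291 (1982).
\bibitem{matzkin} A. Matzkin, \emph{Is Bell's theorem relevant to quantum mechanics? On
locality and non-commuting observables}, arXiv preprint (February 2008).
\bibitem{landau} L. J. Landau, Phys. Lett. A \textbf{120}, 54 (1987).
\bibitem{wolf} M. M. Wolf, D. Perez-Garcia and C. Fernandez, Phys. Rev. Lett.
\textbf{103}, 230402 (2009).
\bibitem{hirsch} F. Hirsch, M. T. Quintino and N. Brunner, Phys. Rev. A \textbf{97},
012129 (2018); arXiv:1707.06960.
\bibitem{bene} E. Bene and T. V\'ertesi, New J. Phys. \textbf{20}, 013021 (2018);
arXiv:1705.10069.
\bibitem{quintino} M. T. Quintino, J. Bowles, F. Hirsch and N. Brunner, Phys. Rev. A
\textbf{93}, 052115 (2016); arXiv:1510.06722.
\bibitem{sr} A. Steffinlongo and M. J. Renner, \emph{An alternative approach to
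nonlocality: The one-sided Bell polytope}, arXiv:2612.17107.
\bibitem{pgq} M. Pl\'avala, O. G\"uhne and M. T. Quintino, \emph{All incompatible
measurements on qubits lead to multiparticle Bell nonlocality}, arXiv:2403.10564.
\bibitem{dfk} S. Designolle, M. Farkas and J. Kaniewski, New J. Phys. \textbf{21}, 113053
(2019).
\bibitem{hstz} T. Heinosaari, J. Schultz, A. Toigo and M. Ziman, Phys. Lett. A
\textbf{378}, 1695 (2014).
\bibitem{ab} S. Abramsky and A. Brandenburger, New J. Phys. \textbf{13}, 113036 (2011).
\bibitem{gkz} N. A. Gladkov, A. V. Kolesnikov and A. P. Zimin, \emph{The multistochastic
Monge--Kantorovich problem}, J. Math. Anal. Appl. \textbf{506}, 125666 (2022).
\bibitem{locking} D. P. DiVincenzo, M. Horodecki, D. W. Leung, J. A. Smolin and
B. M. Terhal, Phys. Rev. Lett. \textbf{92}, 067902 (2004).
\bibitem{fhs} O. Fawzi, P. Hayden and P. Sen, J. ACM \textbf{60}, 44 (2013).
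\bibitem{khf} R. Kunjwal, C. Heunen and T. Fritz, Phys. Rev. A \textbf{89}, 052126 (2014).
\bibitem{yak} S. A. Yadavalli, N. Andrejic and R. Kunjwal, \emph{Qualitative equivalence
between incompatibility and Bell nonlocality}, arXiv:2008.10100.
\bibitem{ivanovic} I. D. Ivanovi\'c, J. Phys. A \textbf{14}, 3241 (1981).
\bibitem{ff} L. R. Ford and D. R. Fulkerson, Canad. J. Math. \textbf{8}, 399 (1956).
\bibitem{pironio} S. Pironio, J. Phys. A \textbf{47}, 424020 (2014).
\bibitem{faisal} I. Faisal, \emph{Bound entanglement with negative partial transpose
exists in every local dimension at least three}, arXiv:2611.34921.
\end{thebibliography}

\end{document}
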